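# The Gaussian Law for the Spectra of Local Search in Spin-Glass Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kryzhanovsky and Malsagov found numerically that the depths reached by standard local search in a spin glass have a Gaussian spectrum of width of order $N^{-1/2}$, which stops depending on the matrix as $N\to\infty$. We prove this for the Sherrington-Kirkpatrick model after any fixed number of sweeps. The law holds for a single matrix and for exponentially narrow histogram bins, and we derive formulas for its centre and width. For the Edwards-Anderson model in any dimension we prove the Gaussian law for polynomially many sweeps, and for completed runs in long boxes. Completed runs in the Sherrington-Kirkpatrick model remain open.

## INTRODUCTION

We consider $N$ spins $s_i=\pm1$ with the Hamiltonian

$$H=-\sum_{i,j}J_{ij}s_is_j, \tag{1}$$

where $J$ is symmetric with zero diagonal. Its non-zero elements above the diagonal are independent standard normal variables. All pairs interact in the Sherrington-Kirkpatrick (SK) model. Only nearest neighbours in $\mathbb Z^d$ interact in the Edwards-Anderson (EA) model. The depth of a configuration is

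$$E=-H/r,\qquad r=N^{3/2}\ \ \text{(SK)},\qquad r=N\sqrt{2d}\ \ \text{(EA)}. \tag{2}$$

In [1] the factor $r$ is computed from the matrix, which rescales each spectrum by a factor tending to one.

The spectrum of a matrix is the distribution of the depth that local search reaches from a random start. It tells us what one run delivers and what restarts can add. The experiments in [1] suggest that the spectrum is normal, and they give fitted laws for its centre, its width and their matrix-to-matrix fluctuations.

Earlier work addresses other quantities:

| Quantity | Method |
|---|---|
| Depth of the SK global minimum | Parisi formula [2, 3] |
| Expected number of minima of a given depth | First moment [4–6] |
| Depth and running time of local search | Simulation [7, 8] |
| Limiting depth after finitely many sweeps | Mean-field equations, through a block approximation [9] |

The closest rigorous result is [9], which is a law of large numbers. The shape and width of the spectrum lie at the next order, and we know of no published theorem that gives them. There are two obstacles. The update rule is discontinuous and is applied one spin at a time, so smoothness arguments are unavailable. Also, the spectrum belongs to one matrix, so averaging over $J$ is not enough.

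Section II states the theorems. Section III compares them with [1] and says what is left open. The proofs are in the Appendix.

## THE THEORY

We study the Standard Random Search (SRS) of [1] with a limit $T$ on the number of sweeps (Fig. 1). For $T=\infty$ the run ends in a local minimum.

> Choose the spins independently and uniformly.
>
> **Repeat** $T$ times, or until nothing changes:
>
> &emsp;**for** $i=1,\dots,N$: replace $s_i$ by $\operatorname{sgn}\sum_jJ_{ij}s_j$.
>
> Return the depth $E$.

**Fig. 1.** SRS with at most $T$ sweeps.

Let $\mathsf P_J$ be the law of $E$ for a given $J$, with mean $E_m$ and standard deviation $\sigma$. As in [1], $\overline E_m,\overline\sigma$ are their averages over $J$, and $\delta E_m,\delta\sigma$ are their standard deviations.

Let $\mathsf N$ be a normal law. We say that the **local Gaussian law** holds if, for some $c>0$,

$$\sup_{|W|\ge e^{-cN}}\frac{\mathbb E\,|\mathsf P_J(W)-\mathsf N(W)|}{\sqrt N\,|W|}\longrightarrow0, \tag{3}$$

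where $W$ ranges over intervals. For a spectrum of width of order $N^{-1/2}$, this says that even an exponentially fine histogram follows the Gaussian density. The resolution is optimal up to the value of $c$, because $\mathsf P_J$ has at most $2^N$ atoms.

**1) *SK model.***

**Theorem 1.** *For every finite $T\ge1$ there are $e_T,\sigma_T>0$ such that (3) holds with $\mathsf N=\mathcal N(e_T,\sigma_T^2/N)$. Moreover,*

$$\begin{aligned}\overline E_m&=e_T+O(N^{-1}),&\qquad \delta E_m&=O(N^{-3/4}),\\ \overline\sigma&=\sigma_TN^{-1/2}+O(N^{-3/4}),&\qquad \delta\sigma&=O(N^{-3/4}).\end{aligned} \tag{4}$$

*The sequence $e_T$ is strictly increasing and bounded. The fraction of unstable spins in the output tends to zero in probability as $N\to\infty$ and then $T\to\infty$.*

Formula (A12) expresses $e_T$ and $\sigma_T$ through a one-site process. By a diagonal argument, $T$ may tend to infinity slowly with $N$. The Gaussian law then holds for outputs in which all but $o(N)$ spins are stable.

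**2) *EA model.*** The lattice is a box with all sides at least 6 and with free or periodic boundaries. Let $D$ be the largest number of sites on a lattice path along which the index $i$ increases. The checkerboard numbering has $D=2$.

**Theorem 2.** *Fix $d$. For every numbering and every $1\le T\le\infty$, we have $\sigma\ge cN^{-1/2}$ with probability at least $1-e^{-cN}$ for large $N$.*

*In each of the following cases, (3) holds with $\mathsf N=\mathcal N(E_m,\sigma^2)$, and the Kolmogorov distance between $\mathsf P_J$ and $\mathsf N$ tends to zero in probability:*

*(a) $DT\le N^{1/(5d)}$;*

*(b) $T=\infty$, the numbering is arbitrary, and the box is $L\times M^{d-1}$ with $M^{d-1}\le c\ln L$.*

*In case (a), suppose also that a run stops within $T$ sweeps with probability tending to one. Then the spectrum of completed runs satisfies the same conclusions with the same $\mathsf N$.*

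*Finally, for fixed finite $T$ on a large cubic torus of even side with checkerboard numbering,*

$$\overline E_m=e_{d,T},\quad \delta E_m=O(N^{-1/2}),\quad \overline\sigma=\sigma_{d,T}N^{-1/2}+O(N^{-1}),\quad \delta\sigma=O(N^{-1}). \tag{5}$$

## DISCUSSING THE RESULTS

Table 1 sets the theorems beside the fits of [1].

**Table 1.** Fits for completed runs and proved orders for fixed $T$.

| | Correction to $\overline E_m$ | $\delta E_m$ | $\overline\sigma$ | $\delta\sigma$ |
|---|---|---|---|---|
| SK, fitted | $1/\ln N$ | $N^{-0.629}$ | $N^{-1/2}$ | $N^{-1}$ |
| SK, proved | $O(N^{-1})$ | $O(N^{-3/4})$ | $N^{-1/2}$ | $O(N^{-3/4})$ |
| EA, fitted | $1/\ln N$ | about $N^{-1/2}$ | $N^{-1/2}$ | about $N^{-1}$ |
| EA, proved | none | $O(N^{-1/2})$ | $N^{-1/2}$ | $O(N^{-1})$ |

Theorem 1 is the main result. It shows that $\delta E_m/\overline\sigma\to0$, so the spectra of two independent SK matrices agree even on the scale of their own width. It also shows that a logarithmic drift of $\overline E_m$, if it is real, must come from sweeps whose number grows with $N$. For completed runs it gives $\liminf\overline E_m\ge\lim_Te_T$.

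These results fall short of the full empirical claim of [1] in three ways.

- In the SK model we do not interchange the limits $T\to\infty$ and $N\to\infty$. The Gaussian law for exact local minima is therefore not proved there.
- For cubic EA boxes, the statement about completed runs is conditional on the stopping time. Case (a) also excludes the row-by-row numbering, for which $D$ is too large.
- We do not claim that the exponent $3/4$ is sharp.

We add nothing about the global minimum. For SK its limit is given by the Parisi formula [2, 3], with numerical value about $1.526$. The extrapolation $1.666$ in [1] is thus too high.

## APPENDIX. PROOFS

For Theorem 1 we compute the conditional law of each field and compare the whole run with $N$ independent sites. Adaptive Gaussian conditioning follows Bolthausen [10]. Changes of measure to a product law were used for fluctuations of mean-field particle systems by Sznitman [11], and for Langevin spin glasses by Ben Arous and Guionnet [12]. The iteration over short time blocks in Lemma 4 is of the kind used in [13]. Those changes of measure rely on thermal noise. Here the unrevealed part of $J$ takes its place, and Lemma 1 shows that enough of it remains.

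In A.1–A.6, $T$ is fixed and the constants $c,C$ may depend on it.

### A.1. The conditional law of a field

Put $A=J/\sqrt N$. We follow two runs, one after the other, with the same matrix and independent starts. Their sweeps are numbered $a=1,\dots,2T$.

Give each site an independent uniform position $u_i\in(0,1)$, and visit the sites by increasing position. By exchangeability, the two depths have the same law as before and are independent of the positions.

The *record* of a site is $z=(u,x^1,x^2)$. Here $x^r$ lists its initial spin in run $r$ and the fields $h^a$ that it sees in that run. Write $s^a=\operatorname{sgn}h^a$, and write $s^{a-}$ for the spin just before sweep $a$. The vector $s$ collects all $2T+2$ spins of the record, and $\tau^r$ is the last spin of run $r$. Times $t=(a,u)$ are ordered lexicographically.

At time $(a,u)$, a site with record $z'$ shows the spin

$$S_a(u,z')=\begin{cases}s'^{\,a},&u'<u,\\ s'^{\,a-},&u'>u.\end{cases}$$

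Thus $h_i^a=\sum_{j\ne i}A_{ij}S_a(u_i,z_j)$. For a function $w=(w_a(z))$ put

$$\partial w(z,z')=\sum_a\big[w_a(z)S_a(u,z')+w_a(z')S_a(u',z)\big].$$

With the spins regarded as constants, the linear forms $h_i^a$ have the covariance matrix $G$ given by

$$(Gw)_a(z_i)=\frac1N\sum_{j\ne i}S_a(u_i,z_j)\,\partial w(z_i,z_j).$$

For a law $\mu$ on records with uniform $u$, define $G_\mu$ by replacing this average with an integral. Then

$$\int y\cdot G_\mu w\,d\mu=\mathcal B_\mu(y,w):=\frac12\iint\partial y\,\partial w\,d\mu\,d\mu .$$

Let $G_{\mu,t}$ be the restriction to the components $(b,z)$ with $(b,u)<t$.

The coefficients of each field are determined by the past. Hence, given the past, $A$ is a Gaussian matrix conditioned on the linear constraints observed so far.

Consider the step $t=(a,u_i)$, and let $\mathcal O$ be the set of past observations at the other sites. The covariance of $h_i^b$, $b\le a$, with the observation $(b',j)\in\mathcal O$ is

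$$\frac1NS_b(u_i,z_j)S_{b'}(u_j,z_i)=\frac1N\sum_k(v_{bk})_{b'}(z_j)\,s_i^k .$$

Here $(v_{bk})_{b'}(z_j)$ equals $S_b(u_i,z_j)$ if $k$ labels the spin that $i$ showed in that observation, and is zero otherwise.

Conditioning first on $\mathcal O$ gives the forms $(h_i^b)_{b\le a}$ the mean $\rho^Ns_i$ and covariance $\Gamma^N$, where

$$\rho^N_{bk}=\frac1Nv_{bk}^\top G_{\mathcal O}^{-1}h_{\mathcal O},\qquad \Gamma^N_{bb'}=\frac1N\sum_{j\ne i}S_b(u_i,z_j)S_{b'}(u_i,z_j)+O(N^{-1}). \tag{A1}$$

The error bound holds when $G_{\mathcal O}\ge c$.

For $\theta=(\rho,\Gamma)$, let $q_\theta$ be the conditional density of the last coordinate of $\mathcal N(\rho s,\Gamma)$, given that the other coordinates equal $h^1,\dots,h^{a-1}$. The new field $h_i^a$ then has the conditional density $q_{\theta_t^N}$, where $\theta_t^N=(\rho^N,\Gamma^N)$.

### A.2. Non-degeneracy

**Lemma 1.** *Let $\nu$ be a probability measure on records. Suppose that $\int_{u\in I}ss^\top d\nu\ge\gamma>0$ for each of three intervals $I_1<I_2<I_3$. Then there is $\kappa=\kappa(\gamma,T)>0$ such that, for all $w\in L^2(\nu)$ and $\lambda\in\mathbb R^2$,*

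$$\iint_{u<u'}\Big(\partial w+\sum_r\lambda_r\tau^r\tau'^{\,r}\Big)^2d\nu\,d\nu\ \ge\ \kappa\big(\|w\|_{L^2(\nu)}^2+|\lambda|^2\big).$$

*Proof.* Denote the left side by $\varepsilon^2$. The bracket equals $\alpha(z)\cdot s'+s\cdot\beta(z')$, where $\alpha_{a-}=\beta_a=w_a$. The component of $\alpha$ at the last spin of run $r$ is $\lambda_r\tau^r$, and $\beta$ vanishes at the initial spins.

Multiply the bracket by $s'$ and integrate over $u'\in I_3$. This gives $\alpha=Us+O(\varepsilon)$ in $L^2$ to the left of $I_3$, with a constant matrix $U$. Similarly $\beta=Vs+O(\varepsilon)$ to the right of $I_1$. Substitution on $I_1\times I_3$ gives $V=-U^\top+O(\varepsilon)$.

Both representations hold on $I_2$. Therefore, for every spin label $k$,

$$U_{k,a}=-U_{a-,k}+O(\varepsilon),\qquad U_{k,k'}=O(\varepsilon)\ \text{ if $k'$ is initial.}$$

The first relation moves one of the two labels a step back in its run. After at most $2T$ applications the second relation applies. So $U,V=O(\varepsilon)$. The two regions cover $(0,1)$, and hence $\|w\|+|\lambda|=O(\varepsilon)$. ∎

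### A.3. The one-site process

A family $(\theta_t)$ defines a law $\mu$ as follows. The position is uniform, the initial spins are fair, and $h^a$ is drawn from $q_{\theta_{(a,u)}}$. The limiting form of (A1) is

$$\rho_{t,bk}=\int v_{bk}\cdot G_{\mu,t}^{-1}h\,d\mu,\qquad \Gamma_{t,bb'}=\int S_b(u,z')S_{b'}(u,z')\,d\mu(z'). \tag{A2}$$

**Lemma 2.** *Equations (A2) have a bounded solution with $\Gamma_t\ge c$. Given $u$, the variables $x^1,x^2$ are independent, identically distributed and symmetric. Uniformly in $u$, the fields have Gaussian tails and every spin pattern has probability at least $c$.*

*Proof.* The last sentence follows from bounds on $\theta_t$ and $\Gamma_t^{-1}$. We construct the first run half a sweep at a time.

Suppose the solution exists up to the start $t_0$ of a half-sweep. On the other half of $(0,1)$, complete the missing spins by fair signs. These signs do not enter (A2) during the current half-sweep. Whatever parameters we use on the current half, Lemma 1 gives $G_{\mu,t}\ge c$.

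The matrices $\int S_bS_{b'}d\mu$ are also bounded below, since the $S_b$ are distinct spins of a record. They form the multiplication part of $G_{\mu,t}$, and the rest is an integral operator with bounded kernel. Hence

$$|G_{\mu,t}^{-1}f|(z)\le C\big(|f(z)|+\|f\|_{L^2(\mu)}\big). \tag{A3}$$

Let $\Theta_t(\theta)$ be the right side of (A2). It follows that $|\Theta_t|^2\le C(1+\int_{t_0}^t|\theta|^2)$. So $\Theta$ preserves a bound $|\theta_t|^2\le Ce^{C(t-t_0)}$, together with $\Gamma_t\ge c$.

For two trial laws, put $w=G_{\mu,t}^{-1}h$ and $y'=G_{\mu',t}^{-1}v$. Then

$$\rho(\mu)-\rho(\mu')=\int(v\cdot w+y'\cdot h)\,d(\mu-\mu')-(\mathcal B_\mu-\mathcal B_{\mu'})(y',w).$$

By (A3) and the smoothness of $q_\theta$ in $\theta$, we obtain $|\Theta_t(\theta)-\Theta_t(\theta')|\le C\int_{t_0}^t|\theta-\theta'|$. Picard iteration completes the half-sweep. The resulting law is symmetric because the mean of $q_\theta$ is linear in $(s,h)$.

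Now let $x^2$ be a conditionally independent copy of $x^1$. Call a function *$r$-pure* if it is carried by the sweeps of run $r$, depends only on $(u,x^r)$, and is odd in $x^r$. By symmetry, $G_{\mu,t}$ preserves $r$-pure functions and acts on them as the one-run operator. Thus

$$G_{\mu,t}^{-1}h=w^1+w^2,\qquad w^r\ \text{is $r$-pure}. \tag{A4}$$

The entries of (A2) that mix the runs therefore vanish. The entries within the current run take their one-run values, and they alone determine $q_{\theta_t}$. So this law solves (A2) for both runs. Lemma 1 gives (A3) for it as well. ∎

### A.4. Comparison with independent sites

Let $Q=\mu^{\otimes N}$. Write $X=O_*(b_N)$ if every moment of $X/b_N$ is bounded uniformly in $N$.

Choose a small $\varepsilon_0$ and then a small $\varepsilon$, and cut $(0,1)$ into intervals of length $\varepsilon$. Call a step $t$ *regular* if:

- the covariance matrix of the observations up to and including $t$ is at least $\kappa$;
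- $|\Gamma_t^N-\Gamma_t|\le\varepsilon_0$;
- each of the intervals contains at most $2\varepsilon N$ sites.

Regularity is determined by the past. Apply Lemma 1 to the empirical measure and use Hoeffding's inequality. For a suitable $\kappa$, all steps are then regular with $Q$-probability $1-O(e^{-cN})$.

At irregular steps redefine $\theta_t^N=\theta_t$. Let $P$ be the law generated by the kernels $q_{\theta_t^N}$. It agrees with the true law until the first irregular step.

**Lemma 3.** *Under $Q$, for $t=(a,u_i)$,*

$$\theta_t^N-\theta_t=\frac1N\sum_{j\ne i}\ell_t(z_j)+O_*(N^{-1}). \tag{A5}$$

*Here $\int\ell_t\,d\mu=0$, $|\ell_t|\le C(1+|h|)$, and $\ell_t(z)$ depends only on the part of $z$ known before $t$. Moreover, $\mathbb E_Q\exp(cN|\theta_t^N-\theta_t|^2)\le C$.*

*Proof.* Condition on $u_i$. For $\Gamma$ the claim follows from (A1). For $\rho$, put $w=G_{\mu,t}^{-1}h$ and $y=G_{\mu,t}^{-1}v$. With $G=G_{\mathcal O}$ we have the exact identity

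$$\frac{v^\top G^{-1}h}{N}=\frac{v^\top w+y^\top h-y^\top Gw}{N}+\frac{(v-Gy)^\top G^{-1}(h-Gw)}{N}. \tag{A6}$$

Apart from an $O_*(N^{-1})$ contribution of site $i$, the first term is a U-statistic of order two. By (A3), its kernel is bounded by $C(1+|h|+|h'|)$. Its Hoeffding decomposition has constant term $\rho$ and linear term

$$\ell(z)=v\cdot w+y\cdot h-\int\partial y\,\partial w\,(z,z')\,d\mu(z'). \tag{A7}$$

The degenerate part is $O_*(N^{-1})$, by two applications of Burkholder's inequality.

Given $z_j$, the coordinates of $v-Gy$ and $h-Gw$ at site $j$ are averages of independent centred variables, up to $O_*(N^{-1})$. So on a regular step the last term of (A6) is $O_*(N^{-1})$. Irregular steps are exponentially rare, and (A5) follows.

For the exponential moment, write the U-statistic as an average over matchings of sums of independent variables. This shows that it is sub-Gaussian at scale $N^{-1/2}$. The root mean square of $v-Gy$ is bounded, and by Jensen's inequality it is sub-Gaussian at the same scale. The root mean square of $h-Gw$ is at most a constant plus a variable that is sub-Gaussian at this scale. Their product controls the last term of (A6). ∎

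**Lemma 4.** *For every event $B$, we have $P(B)\le C\,Q(B)^c$.*

*Proof.* Let $l_t=q_{\theta_t^N}/q_{\theta_t}$. For small $\varepsilon_0$, the Gaussian integral gives $\mathbb E_Q[l_t^4\mid\text{past}]\le e^{X_t}$, where

$$X_t=C|\rho_t^N-\rho_t|^2+C|\Gamma_t^N-\Gamma_t|^2\big(1+|h_i^{<a}|^2\big).$$

A *block* consists of the steps of one sweep within one interval of length $\varepsilon$. Let $\Lambda$ be the product of the $l_t$ over a block. The product of the $l_t^4e^{-X_t}$ has mean at most one. By Cauchy–Schwarz,

$$\mathbb E_Q\Lambda^2\le\big(\mathbb E_Qe^{\sum X_t}\big)^{1/2}.$$

We show that the right side is bounded. By Hölder's inequality the terms of $X_t$ may be treated separately.

For at most $m$ non-negative numbers, $\exp\sum x_i\le1+m^{-1}\sum e^{mx_i}$. Take $m=2\varepsilon N$. Lemma 3 then bounds the contribution of $\rho$ when $\varepsilon$ is small.

For $\Gamma$, put $\Delta=\max_t|\Gamma_t^N-\Gamma_t|\le\varepsilon_0$. The variable $\sqrt N\Delta$ is sub-Gaussian by the Dvoretzky–Kiefer–Wolfowitz inequality. Also,

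$$\Delta^2\sum_{\rm block}(1+|h_i|^2)\le C'\varepsilon N\Delta^2+\varepsilon_0^2\Big(\sum_{\rm block}(1+|h_i|^2)-C'\varepsilon N\Big)^+ .$$

The last term has the required exponential moment for small $\varepsilon_0$ and large $C'$, by independence and the Gaussian tails. The first term has it for small $\varepsilon$. Thus $\mathbb E_Q\Lambda^2\le C$.

Let $P_k$ follow $P$ for $k$ blocks and $Q$ afterwards. Suppose $P_k\le CQ^{c}$ on all events, with $c\le1$. Put $f=\mathbb E_Q[\Lambda_{k+1}1_B\mid\text{data up to block }k]$. Then $0\le f\le1$ and $\mathbb E_Qf\le CQ(B)^{1/2}$. Hence

$$P_{k+1}(B)=\int_0^1P_k(f>x)\,dx\le C(\mathbb E_Qf)^c\le C\,Q(B)^{c/2}.$$

There are only $2T/\varepsilon$ blocks. ∎

Two consequences will be used. Every $O_*$ estimate under $Q$ also holds under $P$. And $P$ is within $O(e^{-cN})$ of the true law in total variation.

### A.5. Fluctuations of sums over sites

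For $|f|\le C(1+|h|)$ define

$$\bar\psi_t^f=\mathbb E_\mu\big[f\,\nabla_\theta\log q_{\theta_t}\mid u\big],\qquad \mathcal Kf(z)=\int\bar\psi_t^f\cdot\ell_t(z)\,dt .$$

The integral over $t=(a,u)$ includes the sum over $a$.

Since $\ell_t$ depends only on the past of $t$, we have $\bar\psi_{t'}^{\ell_t}=0$ for $t'>t$. So $\mathcal K^kf$ is an integral over $k$ ordered times, and $|\mathcal K^kf|\le C^{k}(1+|h|)/k!$ for $k\geq1$. The series $\tilde f=(1-\mathcal K)^{-1}f=\sum_k\mathcal K^kf$ therefore converges.

**Lemma 5.** *Take finitely many centred functions $f$ of this growth. Under $P$, each joint moment of the sums $N^{-1/2}\sum_jf(z_j)$ is within $O(N^{-1/2})$ of that of a centred Gaussian vector with covariances $\int\tilde f\tilde f'd\mu$.*

*Proof.* Let $f_a$ be the conditional $\mu$-expectation of $f$ given $u$, the initial spins and $h^1,\dots,h^a$. Taylor's formula for the Gaussian density gives, at the step $t=(a,u_i)$,

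$$\mathbb E_P[f_a(z_i)\mid\text{past}]=f_{a-1}(z_i)+\psi_a(z_i)\cdot(\theta_t^N-\theta_t)+O_*(N^{-1}),$$

where $\psi_a=\int f_a\nabla_\theta q_{\theta_t}\,dh^a$. Only the density is differentiated, so $f$ need not be continuous.

Insert (A5) and sum over all steps. The total drift is

$$\frac1N\sum_{i\ne j}\sum_a\psi_a(z_i)\cdot\ell_{(a,u_i)}(z_j)+O_*(1)=\sum_j\mathcal Kf(z_j)+O_*(1).$$

The equality is the Hoeffding decomposition under $Q$, transferred to $P$ by Lemma 4. Applying this to $\tilde f$ in place of $f$, we obtain

$$\sum_jf(z_j)=\mathcal M+O_*(1). \tag{A8}$$

Here $\mathcal M$ is a $P$-martingale. Its increments are first the independent variables $\tilde f_0(z_j)$, and then the variables $\tilde f_a(z_i)-\mathbb E_P[\tilde f_a(z_i)\mid\text{past}]$.

Replacing $\theta_t^N$ by $\theta_t$ changes each conditional covariance by $O_*(N^{-1/2})$. After this replacement, their total is a sum of independent terms under $Q$. So the predictable covariance $V$ of $\mathcal M/\sqrt N$ ends at $\Sigma+O_*(N^{-1/2})$, where $\Sigma=(\int\tilde f\tilde f'd\mu)$.

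For a polynomial $\phi$, put $\Phi(x,Z)=\exp(\frac12\sum Z_{kl}\partial_k\partial_l)\phi(x)$. This is a polynomial in $x$ and $Z$. In the drift of $\Phi(\mathcal M/\sqrt N,\Sigma-V)$ the second-order terms cancel, and the remainders sum to $O_*(N^{-1/2})$. The initial value is the Gaussian mean of $\phi$. The final value is $\phi(\mathcal M/\sqrt N)+O_*(N^{-1/2})$. ∎

### A.6. Proof of Theorem 1

*The depths given the records.* The depth $E^r=\frac2N\sum_{i<j}A_{ij}\tau_i^r\tau_j^r$ is one more linear form in $A$. Its covariance with the observation $(b,j)$ is $v_b^{r,N}(z_j)/N$, where

$$v_b^{r,N}(z_j)=\frac{2\tau_j^r}{N}\sum_{k\ne j}\tau_k^rS_b(u_j,z_k).$$

Let $v^r$ be the corresponding $\mu$-integral, which is $r$-pure. Given all records, $(E^1,E^2)$ is Gaussian with means $N^{-1}(v^{r,N})^\top G^{-1}h$. Its covariance matrix, multiplied by $N$, has the entries

$$2\Big(\frac1N\sum_j\tau_j^r\tau_j^{r'}\Big)^2-\frac2N-\frac1N(v^{r,N})^\top G^{-1}v^{r',N}. \tag{A9}$$

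By Lemmas 1 and 4, both $G$ and (A9) are at least $c$ outside an event of probability $O(e^{-cN})$. This event does not affect moments, since $|E^r|\le\|A\|$.

Apply identity (A6) to these expressions. The matrix (A9) equals $\kappa_TI+O_*(N^{-1/2})$, where $\kappa_T=2-\int v^1\cdot G_\mu^{-1}v^1d\mu>0$. The conditional means equal

$$e_T+\frac1N\sum_j\ell^r(z_j)+O_*(N^{-1}),\qquad e_T=\int v^r\cdot w\,d\mu,\quad w=G_\mu^{-1}h. \tag{A10}$$

Because $v^{r,N}$ is itself an empirical average, $\ell^r$ is (A7) plus the term

$$2\tau^r\sum_b\int\tau'^{\,r}S_b(u',z)\,w_b(z')\,d\mu(z')-e_T .$$

*The runs decouple.* Suppose $v$ is $r$-pure. By (A4) and symmetry, all terms of (A7) that involve the other run integrate to zero. The same holds for the extra term above. So $\ell^r$ depends only on $(u,x^r)$, and so do the components of $\ell_t$ whose labels all belong to run $r$.

Now let $f$ depend only on $(u,x^r)$. Then $\bar\psi_t^f=0$ for $t$ in the other run. For $t$ in run 2, consider the derivative of $\log q_\theta$ in an entry that carries a label of run 1. Since $\theta_t$ is block diagonal, this derivative is zero or odd in $x^1$, and it contributes nothing to $\bar\psi_t^f$. Hence $\mathcal Kf$ also depends only on $(u,x^r)$. The same is therefore true of $\tilde\ell^r$.

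It follows that $\int\tilde\ell^1\tilde\ell^2d\mu=\int g_1g_2\,du$, where $g_r=\mathbb E_\mu[\tilde\ell^r\mid u]$. The depths are independent of the positions, so $E^1$ is uncorrelated with $\sum_jg_1(u_j)$. Since $\mathcal Kg_1=0$, Lemma 5 identifies the limit of this covariance as $\int g_1^2du$. Thus $g_1=0$.

Put $Y^r=\sqrt N(E^r-e_T)$. By (A9), (A10) and Lemma 5, for every polynomial $\phi$,

$$\mathbb E\,\phi(Y^1,Y^2)=\mathbb E\,\phi(Z^1,Z^2)+O(N^{-1/2}), \tag{A11}$$

where $Z^1,Z^2$ are independent $\mathcal N(0,\sigma_T^2)$ variables. The constants are

$$e_T=2\sum_{a=1}^T\int(s^a-s^{a-})h^a\,d\mu,\qquad \sigma_T^2=\kappa_T+\int\big((1-\mathcal K)^{-1}\ell^1\big)^2d\mu . \tag{A12}$$

The first formula follows by adding up the gains of all flips, since the initial depth tends to zero. Each of its summands is positive, and $e_T\le\lim\|A\|=2$.

*The spectral characteristics.* Given $J$, the runs are independent. Put $m_k=\mathbb E[(Y^1)^k\mid J]$. Then (A11) gives

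$$\mathbb Em_1=O(N^{-1/2}),\qquad \mathbb Em_1^2=O(N^{-1/2}),\qquad \mathbb E(m_2-\sigma_T^2)^2=O(N^{-1/2}).$$

Since $E_m=e_T+m_1/\sqrt N$ and $|\sqrt N\sigma-\sigma_T|\le|m_1|+|m_2-\sigma_T^2|/\sigma_T$, we obtain (4).

*The local law.* For an interval $I$, put $p(J)=|I|^{-1}\mathbb P(Y^1\in I\mid J)$. Then $\mathbb Ep^2=|I|^{-2}\mathbb P(Y^1,Y^2\in I)$.

Condition on the records. The exceptional event contributes $O(e^{-cN}|I|^{-2})$. Off this event we get the average of a Gaussian density over $I^2$. As a function of the mean and of a covariance that is at least $c$, this average is bounded and Lipschitz, uniformly in $I$.

The conditional means and covariances converge in law. Hence $\mathbb Ep^2=\bar p^{\,2}+o(1)$, and likewise $\mathbb Ep=\bar p+o(1)$, where $\bar p=|I|^{-1}\mathbb P(Z^1\in I)$. Both estimates are uniform over $|I|\ge e^{-cN/4}$. Thus $\mathbb E(p-\bar p)^2\to0$ uniformly, which proves (3).

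*Unstable spins.* Write $A=A_-+A_-^\top$ with $A_-$ lower triangular. With high probability $\|A_-\|\le C$.

For fixed sign vectors $\mathbf s,\mathbf s'$, the vector $A_-\mathbf s+A_-^\top\mathbf s'$ has covariance $(1-1/N)I$ plus a matrix of Hilbert–Schmidt norm at most one. Every principal submatrix therefore has at most five eigenvalues below $1/2$. So $k$ given coordinates are all smaller than $\eta$ in modulus with probability at most $(C\eta)^{k-5}$ for large $k$. Take a union bound over the $8^N$ choices of signs and coordinates. For every $\varepsilon$ there is then an $\eta$ such that, with high probability, no such vector has $\varepsilon N$ coordinates smaller than $\eta$.

The fields $h^T$ of the last sweep have this form. The gain of that sweep is $\frac4N\sum_{\rm flipped}|h_i^T|$, which converges to $e_T-e_{T-1}$. This difference tends to zero as $T\to\infty$, and hence so does the fraction of flipped spins. The final fields differ from $h^T$ by $A_-^\top(\mathbf s^T-\mathbf s^{T-1})$, which is then small in mean square. A spin can be unstable only if this difference exceeds $|h_i^T|$ in modulus. The last claim follows. ∎

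### A.7. Proof of Theorem 2

Call a bond *dominant* if its modulus exceeds the sum of the other moduli at each of its ends. The two spins of a dominant bond evolve without regard to any other spin. Such local traps were used by Newman and Stein [14].

*Free pairs.* Place $cN$ boxes of size $6\times3^{d-1}$ so that no bond touches two of them. Tile each box by dimers along the first axis. Call a box *good* if its dimers have $|J|>2d$ and all other bonds touching it have $|J|<1$. The boxes are good independently, with probability at least $c$.

Reversing the initial spins of the central dimer of a good box $g$ reverses its final spins and changes no others. This reverses the term $2X_g$ of $-H$, where $X_g=\sum J_{xy}s_xs_y$ runs over the $4d-2$ bonds leaving the dimer. Therefore

$$\operatorname{Var}(H\mid J)\ge4\sum_{g\ \rm good}\min_{\pm}\Big(\sum\pm J_{xy}\Big)^2\ge cN$$

with probability at least $1-e^{-cN}$. This is the first claim.

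The same symmetry gives $|\mathbb E[e^{itH}\mid J]|\le\mathbb E[\prod_g|\cos2tX_g|\mid J]$. The bonds leaving a central dimer do not affect the dynamics. Hence, given the set of good boxes, the start and all other bonds, the $X_g$ are independent with one fixed density. In particular $\mathbb E|\cos2tX_g|\le1-c\min(t^2,1)$. The characteristic function $\chi_J$ of $\sqrt NE$ thus satisfies

$$\mathbb E|\chi_J(t)|\le e^{-c\min(t^2,N)} \tag{A13}$$

for every numbering and every $T\le\infty$.

*Normal approximation.* Given $J$, the Hamiltonian is a sum of bond terms. With high probability they are all bounded by $\ln N$.

In case (a), a final spin depends only on the initial spins within distance $DT$. So the bond terms have a dependency graph of degree $b\le CN^{1/5}$.

In case (b), call two adjacent cross-sections a *wall* if all bonds between them are dominant. This has probability at least $e^{-CM^{d-1}}\ge L^{-1/10}$, independently at well-separated places. With high probability every stretch of length $L^{1/8}$ contains a wall. No influence crosses a wall, so again $b\le CN^{1/5}$.

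We use the following bound [15, §3.2]. Let centred variables $\xi_k$ have dependency neighbourhoods of size at most $b$, and let their sum have variance $V$. The Wasserstein distance of the standardized sum from $\mathcal N(0,1)$ is at most

$$C\Big(b^2V^{-3/2}\sum\mathbb E|\xi_k|^3+b^{3/2}V^{-1}\big(\textstyle\sum\mathbb E\xi_k^4\big)^{1/2}\Big).$$

Here $V\ge cN$, so the bound tends to zero even after multiplication by $\sqrt{V/N}$. This gives the Kolmogorov convergence. It also shows that $\chi_J(t)-\chi_{\mathsf N}(t)\to0$ in probability for each $t$, where $\chi_{\mathsf N}$ is the corresponding Gaussian characteristic function. Both conclusions pass to completed runs if those agree with the truncated runs with probability tending to one.

*The local law.* Restrict to the event $V\ge cN$, and put $\Omega=e^{c'N}$ with $c'$ small. By (A13) and dominated convergence, $\mathbb E\int_{-\Omega}^{\Omega}|\chi_J-\chi_{\mathsf N}|\,dt\to0$.

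The indicator of an interval has a majorant and a minorant with Fourier transform supported in $[-\Omega,\Omega]$ and $L^1$ error $2\pi/\Omega$ [16]. Apply them to $\sqrt NW$. Fourier inversion gives

$$|\mathsf P_J(W)-\mathsf N(W)|\le C\big(\sqrt N|W|+\Omega^{-1}\big)\int_{-\Omega}^{\Omega}|\chi_J-\chi_{\mathsf N}|\,dt+\frac C\Omega ,$$

and (3) follows.

*Fixed $T$ on the torus.* Both $E_m$ and $N\sigma^2$ are lattice averages of 2-periodic, finite-range functions of $J$ with finite moments. On a large torus their means do not depend on $N$, and their variances are $O(1/N)$. The mean of $N\sigma^2$ is positive by the first claim. This gives (5). ∎
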